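\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{{\mathbf Z}}
\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\DB{\underline{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Higher $F$-injectivity and the ordinarity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 14B05; Secondary 13A35, 14F30, 14G17.}

\begin{abstract}
Assuming the ordinarity conjecture, Kawakami and Witaszek showed that an isolated $m$-Du Bois singularity has a dense set of $m$-$F$-injective reductions. We prove that this conclusion is equivalent to the ordinarity conjecture. More precisely, to every smooth complex projective variety $X$ we attach an isolated rational $m$-Du Bois singularity whose reductions are $m$-$F$-injective exactly when those of $X$ are ordinary. We also show that the case of Gorenstein singularities, with $m=1$, implies that every abelian variety has a dense set of ordinary reductions.
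\end{abstract}

\maketitle

\section{Introduction}

This note concerns the description of higher Du Bois singularities by reduction to positive characteristic. Schwede \cite{Sch} proved that a complex variety with a dense set of $F$-injective reductions is Du Bois. Kawakami and Witaszek \cite{KW} used the Cartier operator to define $m$-$F$-injectivity for every $m\geq 0$, and extended Schwede's theorem to all $m$ for isolated singularities. The expected converse is the following (the definitions are reviewed in \S 2).

\begin{conjecture}\label{conj_DB}
Let $Z$ be a normal complex variety with isolated $m$-Du Bois singularities. For every model of $Z$ over a finitely generated subring $A\subset\CC$, the closed points $s$ such that $Z_s$ is $m$-$F$-injective are dense in $\Spec A$.
\end{conjecture}

In \cite{KW} this is deduced from a global statement, known as the ordinarity conjecture. For a smooth variety $V$ over a perfect field of positive characteristic, let $B^i_V=d\Omega_V^{i-1}$. Following Bloch and Kato \cite{BK}, a smooth projective $V$ is \emph{ordinary} if $H^j(V,B_V^i)=0$ for all $i$ and $j$.

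\begin{conjecture}\label{conj_ord}
Let $X$ be a smooth complex projective variety. For every model of $X$ over a finitely generated subring $A\subset\CC$, the closed points $s$ such that $X_s$ is ordinary are dense in $\Spec A$.
\end{conjecture}

For $m=0$ the exact arithmetic input is known. Bhatt, Schwede and Takagi \cite{BST} showed that the comparison between Du Bois and $F$-injective singularities is equivalent to the \emph{weak} ordinarity conjecture of \cite{MS}. The same hypothesis underlies the recent work of Dirks and Witaszek \cite{DW} on $F$-nilpotence. The weak conjecture only involves the Frobenius action on the cohomology of the structure sheaf, and it is not known to imply Conjecture~\ref{conj_ord}. One may therefore ask how much of Conjecture~\ref{conj_ord} is needed for Conjecture~\ref{conj_DB}. Our main result says that all of it is needed, even for homogeneous rational singularities.

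\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n\geq 1$. For every $d\geq 2n+3$ there is a normal affine cone $Z$ of dimension $d$ with the following properties.
\begin{enumerate}
\item[(i)] The vertex is an isolated rational singularity, and $Z$ is $n$-Du Bois.
\item[(ii)] There are models of $X$ and $Z$ over a finitely generated subring $A\subset\CC$ such that for every closed point $s\in\Spec A$ and every $m\leq n$, the fiber $Z_s$ is $m$-$F$-injective if and only if
$$H^j(X_s,B^i_{X_s})=0\quad\text{for all }i\leq m\text{ and all }j.$$
\end{enumerate}
In particular, $Z_s$ is $n$-$F$-injective if and only if $X_s$ is ordinary. Hence Conjecture~\ref{conj_DB} implies Conjecture~\ref{conj_ord}.
\end{theorem}

Together with \cite{KW}, this shows that the two conjectures are equivalent. We do not prove either of them. The cones in the theorem are in general not Gorenstein. However, the Gorenstein case already contains a form of Serre's conjecture on ordinary reductions of abelian varieties, which is open in dimension $\geq 3$ (see the introduction of \cite{CL} for the known cases).

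\begin{theorem}\label{gorenstein}
If Conjecture~\ref{conj_DB} holds for Gorenstein affine cones and $m=1$, then Conjecture~\ref{conj_ord} holds for all abelian varieties.
\end{theorem}

Here is the plan of the proofs. Let $Z$ be the cone over a smooth projective variety $Y$, with respect to a sufficiently ample line bundle. The Cartier operators on the local cohomology of $Z_s$ can fail to be injective only in degree zero. A counting argument shows that their injectivity in that degree is equivalent to the vanishing of the groups $H^j(Y_s,B^i_{Y_s})$ in an explicit range. We cannot take $Y=X$, since holomorphic forms on $Y$ prevent $Z$ from being $m$-Du Bois, and since the range is too small. We take instead the blow-up of a projective space along $X$. This has no holomorphic forms of positive degree, and it contains a shifted copy of the cohomology of $X$. For Theorem~\ref{gorenstein}, we take for $Y$ an anticanonical divisor in a moduli space of rank two vector bundles on a curve.

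\section{Proofs of the main results}

We begin with the definitions. All varieties are irreducible. For a complex variety $Z$, let $\DB^i_Z$ be the graded pieces of the Du Bois complex \cite{DB}, shifted so that $\DB_Z^i=\Omega_Z^i$ when $Z$ is smooth. Following \cite{SVV}, a normal variety $Z$ is \emph{$m$-Du Bois} if its singular locus has codimension $\geq 2m+1$, and $\DB_Z^i$ is a reflexive sheaf, placed in degree zero, for every $i\leq m$.

Let $V$ be a smooth variety over a finite field of characteristic $p$, and put $G^i_V=\Omega^i_V/B^i_V$. We have $B_V^i=0$ for $i\leq 0$, and we drop the subscript when it is clear. The Cartier isomorphism identifies $\Omega^i$ with the sheaf of closed $i$-forms modulo $B^i$. We thus have two exact sequences of sheaves of abelian groups, compatible with pull-back:
\begin{gather}
0\longrightarrow B^i\longrightarrow \Omega^i\overset{q}\longrightarrow G^i\longrightarrow 0,\label{seq1}\\
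0\longrightarrow \Omega^i\overset{C^{-1}}\longrightarrow G^i\overset{d}\longrightarrow B^{i+1}\longrightarrow 0.\label{seq2}
\end{gather}
For $i=0$, the map $q$ is the identity of $\cO_V$ and $C^{-1}$ is the Frobenius.

Suppose next that $Z$ is a normal affine variety of dimension $d\geq 2$ over a finite field, with a single singular point $z$, and let $U=Z\smallsetminus\{z\}$. Let $\Omega^{[i]}$, $\Omega^{[i]}_{\rm cl}$ and $B^{[i]}$ be the direct images on $Z$ of the sheaves of all, closed and exact $i$-forms on $U$. Following \cite{KW}, we say that $Z$ is \emph{$m$-$F$-injective} if $d\geq 2m+1$ and the following hold for every $i\leq m$:
\begin{enumerate}
\item[(a)] the Cartier operator $C\colon\Omega^{[i]}_{\rm cl}\to\Omega^{[i]}$ is surjective;
\item[(b)] the resulting map $C^{-1}\colon H^j_z(\Omega^{[i]})\to H^j_z(\Omega^{[i]}/B^{[i]})$ is injective for $j\leq d-i$.
\end{enumerate}
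Since $\Omega^{[i]}$ is reflexive, $H^j_z(\Omega^{[i]})=0$ for $j\leq 1$. Both sheaves in (b) are coherent after push-forward by the Frobenius, and $Z$ is affine. Therefore (b) is equivalent to
\begin{enumerate}
\item[(b$'$)] $C^{-1}\colon H^j(U,\Omega^i)\to H^j(U,G^i)$ is injective for $1\leq j\leq d-1-i$.
\end{enumerate}

For the standard facts about models we refer to \cite[\S 2.2]{MS}. Any two models become isomorphic after enlarging $A$. For an inclusion $A\subseteq A'$ of finitely generated subrings of $\CC$, a dense set of closed points of $\Spec A'$ maps to a dense set of closed points of $\Spec A$. Since ordinarity is unaffected by finite field extensions, it is enough to check Conjecture~\ref{conj_ord} on one model, and we will enlarge $A$ whenever convenient.

Both theorems rely on the following criterion, which we prove at the end of this section. Let $Y$ be a smooth complex projective variety of dimension $N\geq 2$. By Serre vanishing, there is an ample line bundle $L$ on $Y$ such that
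\begin{equation}\label{serre}
H^j(Y,\Omega^i_Y\otimes L^e)=0\quad\text{for all }i\geq 0\text{ and all }j,e\geq 1.
\end{equation}
We call $\Spec\bigoplus_{e\geq 0}H^0(Y,L^e)$, for such an $L$, a \emph{high cone} over $Y$. It is normal, and it is smooth away from its vertex.

\begin{proposition}\label{cone}
Let $Z$ be a high cone over $Y$. Suppose that $0\leq 2m\leq N$ and that $H^0(Y,\Omega^i_Y)=0$ for $1\leq i\leq m$. Then $Z$ is $m$-Du Bois. Moreover, for suitable models over a ring $A$ and for every closed point $s\in\Spec A$, the fiber $Z_s$ is $m$-$F$-injective if and only if
\begin{equation}\label{range}
H^j(Y_s,B^i)=0\quad\text{whenever }i\leq m+1\text{ and }i+j\leq N.
\end{equation}
\end{proposition}

We also need the cohomology of the sheaves $B^i$ on projective bundles and on blow-ups. Illusie \cite{Il} determined how ordinarity behaves under these operations. Since we have to keep track of the individual groups, we include the argument.

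\begin{lemma}\label{bundle}
We work over a finite field.
\begin{enumerate}
\item[(i)] Let $P\to V$ be the projectivization of a vector bundle of rank $r$ on a smooth variety, and let $\xi$ be the image under $\dlog$ of the class of $\cO_P(1)$. For $\cF\in\{\Omega,B,G\}$, multiplication by the powers of $\xi$ gives isomorphisms
$$\bigoplus_{t=0}^{r-1}H^{j-t}(V,\cF^{i-t})\simeq H^j(P,\cF^i),$$
compatible with $q$ and $C^{-1}$.
\item[(ii)] If $Y$ is the blow-up of $\PP^N$ along a smooth subvariety $X$ of codimension $r\geq 2$, then
$$H^j(Y,B^i)\simeq\bigoplus_{t=1}^{r-1}H^{j-t}(X,B^{i-t}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is an invertible function, then right multiplication by $\dlog u$ commutes with $d$ and with $C^{-1}$. Therefore the maps in (i) are defined, and they are compatible with the long exact sequences attached to (\ref{seq1}) and (\ref{seq2}), up to signs for the connecting maps. They are isomorphisms for $\Omega^i$, by the projective bundle formula in Hodge cohomology, and trivially for $B^0$. If they are isomorphisms for $B^i$ and all $j$, then the five lemma gives the same for $G^i$ by (\ref{seq1}), and then for $B^{i+1}$ by (\ref{seq2}). This proves (i). By taking $V$ to be a point, we see that $\PP^N$ is ordinary.

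For (ii), let $E\subset Y$ be the exceptional divisor. The square of pull-back maps
$$\begin{array}{ccc}
R\Gamma(\PP^N,\cF^i)&\longrightarrow& R\Gamma(Y,\cF^i)\\
\downarrow&&\downarrow\\
R\Gamma(X,\cF^i)&\longrightarrow& R\Gamma(E,\cF^i)
\end{array}$$
is homotopy cartesian for $\cF=\Omega$, by the blow-up formula in Hodge cohomology (see \cite[Chapitre IV]{Gr}). The same induction on $i$ as above shows that it is homotopy cartesian for $\cF=G$ and $\cF=B$. Since $\PP^N$ is ordinary, we get
$$H^j(Y,B^i)\oplus H^j(X,B^i)\simeq H^j(E,B^i).$$
We conclude by applying (i) to $E\to X$, the second summand on the left corresponding to $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $N=d-1\geq 2n+2$, embed $X$ in $\PP^N$, and let $Y$ be the blow-up of $\PP^N$ along $X$. Since $Y$ is rational, we have $H^0(Y,\Omega^i_Y)=0$ and $H^i(Y,\cO_Y)=0$ for all $i\geq 1$. Let $Z$ be a high cone over $Y$, defined by a line bundle $L$. Proposition~\ref{cone} applies for every $m\leq n$. In particular, $Z$ is $n$-Du Bois.

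The total space $W$ of $L^{-1}$ is a resolution of $Z$, and
$$H^j(W,\cO_W)=\bigoplus_{e\geq 0}H^j(Y,L^e)=0\quad\text{for }j\geq 1.$$
Hence $Z$ has rational singularities, which proves (i).

Choose models for which the conclusion of Proposition~\ref{cone} holds for all $m\leq n$, and such that each $Y_s$ is the blow-up of $\PP^N_{k(s)}$ along the smooth subvariety $X_s$. Suppose first that $H^j(X_s,B^i)=0$ for all $i\leq m$ and all $j$. Lemma~\ref{bundle}(ii) gives $H^j(Y_s,B^i)=0$ for all $i\leq m+1$ and all $j$. Therefore $Z_s$ is $m$-$F$-injective.

Conversely, suppose that $Z_s$ is $m$-$F$-injective, and let $i\leq m$. In order to show that $H^j(X_s,B^i)=0$, we may assume that $j\leq n$. By Lemma~\ref{bundle}(ii), this group is a direct summand of $H^{j+1}(Y_s,B^{i+1})$. The latter vanishes by (\ref{range}), because $i+1\leq m+1$ and
$$(i+1)+(j+1)\leq 2n+2\leq N.$$
This proves (ii). The last assertions follow since $B^i_{X_s}=0$ for $i>n$.
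\end{proof}

\begin{proof}[Proof of Theorem~\ref{gorenstein}]
An abelian variety over a finite field is ordinary if and only if the Frobenius is bijective on $H^1(\cO)$ (see \cite[\S 7]{BK}), and this property passes to quotients. Every complex abelian variety is a quotient of the Jacobian $J$ of a smooth projective curve $\Gamma$ of genus $g\geq 3$. It is therefore enough to treat $J$.

Fix a line bundle $\Lambda$ of degree one on $\Gamma$, and let $M$ be the moduli space of stable rank two bundles with determinant $\Lambda$. It is a smooth projective variety of dimension $3g-3$, and there is a universal bundle $\cE$ on $\Gamma\times M$. We have $-K_M=2\Theta$, where $\Theta$ is the ample generator of the Picard group \cite{Ra}, and $\Theta$ is very ample \cite{BV}.

We first relate the cohomology of $M$ to that of $J$, using the Chern class considered by Mumford and Newstead \cite{MN}. For $\alpha\in J={\rm Pic}^0(\Gamma)$, the extensions
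$$0\to\alpha\to E\to\Lambda\otimes\alpha^{-1}\to 0$$
form a vector space of dimension $g$. A nonsplit extension is stable, since a line subbundle of positive degree would map isomorphically onto the quotient. We obtain a $\PP^{g-1}$-bundle $P\to J$, a universal extension
$$0\to\cP\otimes\cO_P(1)\to\cE_P\to\Lambda\otimes\cP^{-1}\to 0$$
on $\Gamma\times P$, and a morphism $\rho\colon P\to M$ such that $\mathcal{E}nd(\cE_P)$ is the pull-back of $\mathcal{E}nd(\cE)$. Here $\cP$ is a normalized Poincar\'e bundle, so that $\gamma=c_1(\cP)$ is a nondegenerate tensor in $H^1(\Gamma,\CC)\otimes H^1(J,\CC)$. With $\xi=c_1(\cO_P(1))$, we have
$$c_2(\mathcal{E}nd(\cE_P))=-\big(2\gamma+\xi-c_1(\Lambda)\big)^2,$$
and the K\"unneth component of this class in $H^1(\Gamma,\CC)\otimes H^3(P,\CC)$ is $-4\gamma\xi$. Hence $\rho^*H^3(M,\CC)$ contains $H^1(J,\CC)\cdot\xi$. By taking Hodge components, we see that the composition
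$$\psi\colon H^2(M,\Omega^1)\overset{\rho^*}\longrightarrow H^2(P,\Omega^1)=H^2(J,\Omega^1)\oplus H^1(J,\cO_J)\cdot\xi\longrightarrow H^1(J,\cO_J)$$
is surjective.

Let now $Y\in|-K_M|$ be a smooth divisor, of dimension $N=3g-4\geq 5$, and let $Z$ be a high cone over $Y$. Kodaira vanishing gives $H^j(M,\cO_M)=0$ for $j\geq 1$. By the Lefschetz hyperplane theorem, $H^0(Y,\Omega^1)=0$, $H^j(Y,\cO_Y)=0$ for $0<j<N$, and the restriction map
\begin{equation}\label{restriction}
H^2(M,\Omega^1)\to H^2(Y,\Omega^1)
\end{equation}
is injective. Using also (\ref{serre}) and Serre duality, we get $H^j(Y,L^e)=0$ for $0<j<N$ and all $e\in\ZZ$. Thus $Z$ is Cohen--Macaulay, and it is Gorenstein since $K_Y$ is trivial. It is $1$-Du Bois by Proposition~\ref{cone}.

We choose models of all the above over a ring $A$, such that the conclusion of Proposition~\ref{cone} holds. After localizing $A$, we may assume that the surjectivity of $\psi$, the injectivity of (\ref{restriction}), and the vanishing of the higher cohomology of $\cO_M$ hold on all fibers. By hypothesis, $Z_s$ is $1$-$F$-injective for a dense set of closed points $s$. Fix such an $s$. We have $H^1(Y_s,B^2)=0$ by (\ref{range}), so $C^{-1}$ is injective on $H^2(Y_s,\Omega^1)$ by (\ref{seq2}). It follows from (\ref{restriction}) that $C^{-1}$ is injective on $H^2(M_s,\Omega^1)$.

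On the other hand, (\ref{seq2}) for $i=0$ shows that all cohomology groups of $B^1_{M_s}$ vanish. Hence $q\colon H^2(M_s,\Omega^1)\to H^2(M_s,G^1)$ is bijective. The endomorphism $\varphi=q^{-1}\circ C^{-1}$ of the finite group $H^2(M_s,\Omega^1)$ is injective, hence bijective. By Lemma~\ref{bundle}(i), both $H^2(P_s,\Omega^1)$ and $H^2(P_s,G^1)$ project onto $H^1(J_s,\cO)$, and under these projections $q$ becomes the identity and $C^{-1}$ becomes the Frobenius $F$. Therefore $\psi\circ\varphi=F\circ\psi$. Since $\psi$ and $\varphi$ are surjective, so is $F$, and $J_s$ is ordinary.
\end{proof}

It remains to prove the criterion for cones. The Du Bois complex of a cone is computed in \cite{SVV}. We repeat the short calculation, since we use the same graded sheaves in positive characteristic.

\begin{proof}[Proof of Proposition~\ref{cone}]
Let $z$ be the vertex and $U=Z\smallsetminus\{z\}$. The projection $\pi\colon U\to Y$ is a ${\mathbf G}_m$-torsor, and
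$$\pi_*\Omega_U^i=\bigoplus_{e\in\ZZ}\cA^i\otimes L^e,$$
where $\cA^i$ is the sheaf of invariant $i$-forms. If $t$ is a local generator of $L$, then a section of $\cA^i$ is written uniquely as $\alpha+\beta\wedge\dlog t$, with $\alpha$ and $\beta$ forms on $Y$. Sending it to $\beta$ gives an exact sequence
\begin{equation}\label{atiyah}
0\to\Omega_Y^i\to\cA^i\to\Omega_Y^{i-1}\to 0.
\end{equation}
As $i$ varies, this is a locally split sequence of complexes. For $i=1$, its extension class is $\pm c_1(L)$.

We write $H^j(\cF)_e$ for the part of degree $e$ of $H^j(U,\cF)$. From (\ref{serre}), Serre duality and (\ref{atiyah}), we get for every $i$
\begin{equation}\label{van_omega}
H^j(\Omega^i)_e=0\quad\text{if }e>0\text{ and }j>0,\quad\text{or if }e<0\text{ and }j<N.
\end{equation}

We first show that $Z$ is $m$-Du Bois. The vertex has codimension $N+1\geq 2m+1$. Let $f\colon W\to Z$ be the resolution by the total space of $L^{-1}$, whose exceptional divisor is the zero section $Y$. The descent triangle for the Du Bois complex \cite{DB} takes the form
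$$Rf_*\big(\Omega^i_W(\log Y)(-Y)\big)\longrightarrow\DB_Z^i\longrightarrow\Omega^i_{\{z\}}\overset{+1}\longrightarrow.$$
The $j^{\rm th}$ cohomology module of the first term is $\bigoplus_{e>0}H^j(\Omega^i)_e$, which vanishes for $j>0$ by (\ref{van_omega}). For $i=0$ the first term is thus the ideal of $z$, hence $\DB^0_Z=\cO_Z$. For $1\leq i\leq m$, we see that $\DB^i_Z$ is the sheaf associated to $\bigoplus_{e>0}H^0(\Omega^i)_e$. To prove that it is reflexive, it is enough to show that this module is all of $H^0(U,\Omega^i)$. The parts of negative degree vanish by (\ref{van_omega}). The part of degree zero is $H^0(Y,\cA^i)$. This vanishes by (\ref{atiyah}) and our hypothesis on $Y$, where for $i=1$ we also use that $c_1(L)\neq 0$.

We now choose a smooth projective model of $(Y,L)$ over $A$, with geometrically connected fibers and relatively ample line bundle, and we take its section ring as the model of $Z$. By relative Serre vanishing, only finitely many $e$ need to be considered in (\ref{serre}). After localizing $A$, we may therefore assume that (\ref{serre}) holds on every fiber, and that $Z_s$ is the cone over $(Y_s,L_s)$. We fix a closed point $s$, of residue characteristic $p$, and omit it from the notation. Both (\ref{atiyah}) and (\ref{van_omega}) remain valid.

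The sheaves $\pi_*B^i_U$ and $\pi_*G^i_U$ are graded. The maps $q$ and $d$ preserve degrees, while $C^{-1}$ multiplies them by $p$. Hence (\ref{seq2}) gives exact sequences
\begin{equation}\label{les}
H^j(\Omega^i)_{e/p}\overset{C^{-1}}\longrightarrow H^j(G^i)_e\longrightarrow H^j(B^{i+1})_e\longrightarrow H^{j+1}(\Omega^i)_{e/p}\overset{C^{-1}}\longrightarrow H^{j+1}(G^i)_e,
\end{equation}
in which the terms of nonintegral degree are zero. We claim that for every $i$,
\begin{equation}\label{van_B}
H^j(B^i)_e=0\quad\text{if }e>0\text{ and }j>0,\quad\text{or if }e<0\text{ and }j<N.
\end{equation}
For $e>0$ we use induction on $i$, starting from $B^0=0$. If the assertion holds for $B^i$, then $H^j(G^i)_e=0$ for $j>0$ by (\ref{seq1}) and (\ref{van_omega}). The assertion for $B^{i+1}$ follows from (\ref{les}) and (\ref{van_omega}). For $e<0$ we use induction on $j$, for all $i$ at once, starting from $j=-1$. If $j<N$ and the assertion holds for $j-1$, then $H^{j-1}(G^i)_e=0$ by (\ref{les}) and (\ref{van_omega}). By (\ref{seq1}), the group $H^j(B^i)_e$ then injects in $H^j(\Omega^i)_e=0$. This proves the claim.

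We turn to degree zero. Since (\ref{atiyah}) is locally split as a sequence of complexes, it induces exact sequences
$$0\to B^i_Y\to(\pi_*B_U^i)_0\to B_Y^{i-1}\to 0,$$
and therefore
$$H^{j-1}(Y,B^{i-1})\to H^j(Y,B^i)\to H^j(B^i)_0\to H^j(Y,B^{i-1}).$$
It follows that (\ref{range}) implies
\begin{equation}\label{range_U}
H^j(B^i)_0=0\quad\text{whenever }i\leq m+1\text{ and }i+j\leq N,
\end{equation}
and the converse follows by induction on $i$. We thus have to show that (\ref{range_U}) holds if and only if $Z$ is $m$-$F$-injective.

Suppose that (\ref{range_U}) holds, and let $i\leq m$. The cokernel of the map in (a) injects in $H^1(U,B^i)$. This group vanishes by (\ref{van_B}) and (\ref{range_U}), since $N\geq 2$ and $i+1\leq N$. For (b$'$), let $1\leq j\leq N-i$. If $e>0$, then $H^j(\Omega^i)_e=0$. If $e\leq 0$, then by (\ref{les}) the kernel of $C^{-1}$ on $H^j(\Omega^i)_e$ is a quotient of $H^{j-1}(B^{i+1})_{pe}$. The latter vanishes by (\ref{van_B}) when $e<0$, and by (\ref{range_U}) when $e=0$. Hence $Z$ is $m$-$F$-injective.

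Conversely, suppose that $Z$ is $m$-$F$-injective. Then
\begin{equation}\label{inj}
C^{-1}\colon H^j(\Omega^i)_0\to H^j(G^i)_0\quad\text{is injective for }i\leq m\text{ and }i+j\leq N.
\end{equation}
Indeed, this follows from (b$'$) when $j\geq 1$, and from (\ref{seq2}) when $j=0$. We prove (\ref{range_U}) by induction on $i$, the case $i=0$ being clear. Suppose that it holds for some $i\leq m$, and let $j$ be such that $i+1+j\leq N$. We have $H^{j+1}(B^i)_0=0$ by induction, so
$$q\colon H^j(\Omega^i)_0\to H^j(G^i)_0$$
is surjective. Its source is the finite group $H^j(Y,\cA^i)$. By comparing cardinalities, we see that the injective map $C^{-1}$ between the same two groups is bijective. By (\ref{inj}), the map $C^{-1}$ is also injective on $H^{j+1}(\Omega^i)_0$. We deduce from (\ref{les}) that $H^j(B^{i+1})_0=0$, which completes the induction.
\end{proof}

\begin{remark}
By (\ref{seq2}), the cohomology of $B^1_{X_s}$ vanishes if and only if the Frobenius is bijective on all the groups $H^j(X_s,\cO_{X_s})$. Theorem~\ref{main} thus shows that the case $m=1$ of Conjecture~\ref{conj_DB}, for homogeneous rational singularities alone, implies the weak ordinarity conjecture. By \cite{BST}, it then implies that every Du Bois variety, with isolated singularities or not, has a dense set of $F$-injective reductions. Note also that the comparison in Theorem~\ref{main} holds fiber by fiber, so it applies equally to the versions of the two conjectures that ask only for infinitely many residue characteristics.
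\end{remark}

\begin{remark}
We do not know whether the Gorenstein case of Conjecture~\ref{conj_DB}, or the case of local complete intersections, implies Conjecture~\ref{conj_ord} for all varieties. For the Gorenstein case, our argument would require a smooth Calabi--Yau variety whose cohomology contains a shifted copy of that of a given variety $X$.
\end{remark}

\end{document}
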